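\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\jj}{\mathrm j}

\title{{\sc Butzer's problem in several variables}\thanks{{\it AMS classification:} 41A10, 41A25, 41A36, 41A63. {\it Keywords and phrases:} positive linear operators, simplex, DeVore--Gopengauz inequality, genuine Bernstein--Durrmeyer operators, shape preserving approximation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the standard simplex $S$ of any dimension $d$, we construct positive linear operators $M_n$, with values in the polynomials of total degree $\le n$, that preserve affine functions and satisfy the DeVore--Gopengauz inequality
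\[
|f(x)-M_n(f,x)|\le c\,\omega_2\left(f,n^{-1}\sqrt{1-|x|^2}\right),\quad x\in S.
\]
The least possible normalized second moment of a positive operator of degree $n$ preserving affine functions is shown to be of order $\min\{n,d\}/n^2$, with absolute constants, and to be asymptotic to $\pi^2/n^2$ if $d=1$. In particular, together with a theorem of Baumbach and Winter, this determines all convex bodies on which Butzer's problem has a solution preserving affine functions.
\end{abstract}

\section{Introduction and main results}

Let $\Omega$ be a convex body, let $\|\cdot\|$ be the norm of $C(\Omega)$, and let $\Pi_n$ be the space of polynomials of total degree $\le n$ on $\Omega$. With $|\cdot|$ the Euclidean norm, the second modulus of smoothness is
\[
\omega_2(f,h):=\sup\{|f(x+y)-2f(x)+f(x-y)|:\ |y|\le h,\ x\pm y\in\Omega\}.
\]
We write $\LL_n(\Omega)$ for the set of all positive linear operators $L:C(\Omega)\to\Pi_n$ such that $L\ell=\ell$ for every affine $\ell$.

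Our main example of $\Omega$ is the $d$-dimensional simplex
\[
S=S_d:=\{x=(x_0,\dots,x_d):\ x_i\ge0,\ x_0+\dots+x_d=1\}
\]
with vertices $e_0,\dots,e_d$. A function on $S$ is called $\nu$-monotone in the direction $e_i-e_j$ if all its $\nu$th forward differences with steps $h(e_i-e_j)$, $h>0$, are nonnegative. For an affine $\ell$, put $V_\ell(x):=\sum_i x_i\ell(e_i)^2-\ell(x)^2$. For $L\in\LL_n(S)$, let $\alpha(L)$ be the least $\alpha$ such that
\[
L(\ell^2)-\ell^2\le\alpha V_\ell\quad\mbox{on $S$ for all affine $\ell$},
\]
and let $\alpha_{n,d}:=\inf\{\alpha(L):L\in\LL_n(S_d)\}$. On $[0,1]$, the condition reads $L((\cdot-x)^2,x)\le\alpha x(1-x)$. The Bernstein operator $B_n$ has $\alpha(B_n)=1/n$ in every dimension. We also need
\[
\A:=\sum_{i<j}x_ix_j(\partial_i-\partial_j)^2\quad\mbox{and}\quad
K(f,t):=\inf_{g\in C^2(S)}\left(\|f-g\|+t\|\A g\|\right).
\]
On $[0,1]$ one has $\A g=x(1-x)g''$, so $K$ is a $K$-functional of Ditzian--Totik type.

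Butzer \cite{bu} asked for simple positive polynomial operators on an interval that approximate with the order $n^{-2}$, the best that positivity allows. Gonska and Zhou \cite{gz} asked whether positive operators can even satisfy the DeVore--Gopengauz inequality
\[
|f(x)-L_n(f,x)|\le c\,\omega_2\left(f,n^{-1}\sqrt{x(1-x)}\right),\quad x\in[0,1],
\]
which forces them to preserve affine functions. Gavrea \cite{g} showed that they can, that is, $\alpha_{n,1}=O(n^{-2})$. Discretely defined solutions were given in \cite{ggk}. Solutions preserving monotonicity of higher orders were studied in \cite{cggkz} and by Kopotun, Leviatan, Prymak and Shevchuk \cite{klps}.

These results concern one variable. In several variables, positive polynomial operators of order $n^{-2}$ are available (see \cite{ns}, and \cite{slot} for the simplex), but they do not preserve affine functions. The classical operators on $S$ that do, those of Bernstein and of Goodman and Sharma \cite{gs}, have order $n^{-1}$. To the best of our knowledge, it has remained open whether $\LL_n(S_d)$ contains operators of order $n^{-2}$ for any $d\ge2$, even on a triangle.

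The purpose of this paper is to settle this multivariate form of Butzer's problem, including the dependence on the dimension. Our main result, proved in Section~\ref{s:proof}, is the following.

\begin{theorem}\label{t:main}
Let $d,n\in\N$ and $q\in\N_0$. There is an operator $M_n\in\LL_n(S_d)$ that preserves $\nu$-monotonicity in each direction $e_i-e_j$ for all $\nu\le q$, and such that, for all affine $\ell$,
\begin{equation}\label{e:mom}
M_n(\ell^2)=\ell^2+\alpha V_\ell,\quad\mbox{where}\quad \alpha=\alpha(M_n)\le \frac{48(d+q)}{n^2}.
\end{equation}
For all $f\in C(S)$ and $x\in S$,
\begin{equation}\label{e:dg}
|f(x)-M_n(f,x)|\le c\,\omega_2\left(f,n^{-1}\sqrt{1-|x|^2}\right),
\end{equation}
where $c$ depends only on $d$ and $q$, and
\begin{equation}\label{e:unif}
\|f-M_nf\|\le 2K\left(f,48(d+q)n^{-2}\right).
\end{equation}
\end{theorem}

\begin{remark}
The operators $M_n$ are linear combinations, with coefficients of both signs, of genuine Bernstein--Durrmeyer operators. For $d=1$ this device is due to Gavrea \cite{g}, and positivity rests on Lupa\c{s}'s integral representation of the Durrmeyer kernel \cite{lup} (see \cite[Section~3]{klps}). On a simplex, Griffiths and Span\`o \cite{grs} obtained integral representations of such kernels under restrictions on the Jacobi parameters. These restrictions exclude the limiting case needed here, in which the kernel charges every face. We treat each face separately and obtain a necessary and sufficient condition for positivity (Theorem~\ref{t:crit}).
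\end{remark}

The factor $d$ in \eqref{e:mom} cannot be avoided. The next two theorems are proved in Section~\ref{s:lower}.

\begin{theorem}\label{t:order}
For all $n,d\in\N$,
\[
\frac1{69}\cdot\frac{\min\{n,d\}}{n^2}\le\alpha_{n,d}\le48\,\frac{\min\{n,d\}}{n^2}.
\]
\end{theorem}

Thus the Bernstein operators are of optimal order precisely when $n=O(d)$. Denote by $\jj_a$ the first positive zero of the Bessel function $J_a$.

\begin{theorem}\label{t:const}
For every $d\in\N$,
\begin{equation}\label{e:const}
\frac{4\,\jj_{d/2-1}^2}{d}\le\liminf_{n\to\infty}n^2\alpha_{n,d}\le\limsup_{n\to\infty}n^2\alpha_{n,d}\le\frac{\jj_{2d-1}^2}{d}.
\end{equation}
For $d=1$ the lower bound is exact:
\[
\alpha_{n,1}\le\frac n{n+2}\tan^2\frac\pi{n+2}\quad\mbox{and}\quad\lim_{n\to\infty}n^2\alpha_{n,1}=\pi^2 .
\]
\end{theorem}

No operators of Gavrea's type reach the constant $\pi^2=9.86\ldots$, since they cannot go below $\jj_1^2=14.68\ldots$ (Remark~\ref{r:gav}). For $d\ge2$ we do not determine the exact asymptotic constant. The ratio of the two bounds in \eqref{e:const} tends to $4$ as $d\to\infty$.

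The simplex is the decisive case for general convex bodies. Let $\delta(x)$ be the distance from $x$ to the set of extreme points of $\Omega$.

\begin{corollary}\label{c:body}
For a convex body $\Omega$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\LL_n(\Omega)\ne\emptyset$ for some $n$;
\item $\Omega$ is affinely equivalent to a product of simplices;
\item for all large $n$, there are $L_n\in\LL_n(\Omega)$ such that
\[
|f(x)-L_n(f,x)|\le c(\Omega)\,\omega_2\left(f,n^{-1}\sqrt{\delta(x)}\right),\quad f\in C(\Omega),\ x\in\Omega.
\]
\end{enumerate}
\end{corollary}

The implication (i)$\Rightarrow$(ii) is an easy consequence of a recent theorem of Baumbach and Winter \cite{bw}; the new part is (ii)$\Rightarrow$(iii).

We use standard multi-index notation and write $(a)_m:=a(a+1)\cdots(a+m-1)$, $(a)_0:=1$. For $J\subset\{0,\dots,d\}$, we put $x_J:=\prod_{i\in J}x_i$ and denote by $S_J$ the face spanned by $e_i$, $i\in J$. On $S_J$, $dt_J$ is the Lebesgue measure in any $|J|-1$ of the coordinates $t_i$, $i\in J$, and it is the unit mass if $|J|=1$.

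\section{Positive linear operators preserving affine functions}

Pointwise estimates reduce to second moments in a standard way.

\begin{lemma}\label{l:js}
If $L\in\LL_n(\Omega)$, $f\in C(\Omega)$, $x\in\Omega$ and $h>0$, then
\[
|f(x)-L(f,x)|\le c(\Omega)\left(1+h^{-2}L(|\cdot-x|^2,x)\right)\omega_2(f,h).
\]
\end{lemma}

\begin{proof}
By the theorem of Johnen and Scherer \cite{js}, there is a function $g$ whose gradient is Lipschitz with a constant $\lambda$ and such that $\|f-g\|+h^2\lambda\le c(\Omega)\omega_2(f,h)$. Taylor's formula gives $|L(g,x)-g(x)|\le\frac\lambda2L(|\cdot-x|^2,x)$, and $\|L\|=1$.
\end{proof}

For $L\in\LL_n(S)$, applying the definition of $\alpha(L)$ to the coordinate functions and summing, we get
\begin{equation}\label{e:trace}
L(|\cdot-x|^2,x)\le\alpha(L)(1-|x|^2).
\end{equation}

\subsection{Genuine Bernstein--Durrmeyer operators on a simplex}

Let $\kappa\in\N_0^{d+1}$, $k:=|\kappa|\ge1$ and $J:=\{i:\kappa_i>0\}$. Put $p_\kappa(x):=k!\,x^\kappa/\kappa!$ and
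\[
\mu_\kappa(f):=(k-1)!\int_{S_J}f(t)\prod_{i\in J}\frac{t_i^{\kappa_i-1}}{(\kappa_i-1)!}\,dt_J .
\]
By Dirichlet's integral,
\begin{equation}\label{e:dir}
\mu_\kappa(t^\gamma)=\frac{1}{(k)_{|\gamma|}}\prod_{i=0}^d(\kappa_i)_{\gamma_i},\quad\gamma\in\N_0^{d+1}.
\end{equation}
The operators of Goodman and Sharma \cite{gs} (see also \cite{sauer}) are
\[
U_k(f,x):=\sum_{|\kappa|=k}\mu_\kappa(f)\,p_\kappa(x),\quad k\in\N.
\]
From \eqref{e:dir} and the first two moments of the multinomial distribution, $U_k\ell=\ell$ and $U_k(\ell^2)=\ell^2+\frac2{k+1}V_\ell$ for affine $\ell$. In particular, $U_kf\to f$ uniformly for every $f\in C(S)$.

With a generating polynomial $F(\tau)=\sum_{k=1}^nb_k\tau^k$ we associate the operator
\[
L_F:=\sum_{k=1}^nb_kU_k .
\]
It maps $C(S)$ into $\Pi_n$, and
\begin{equation}\label{e:LF}
L_F\ell=F(1)\ell,\qquad L_F(\ell^2)=F(1)\ell^2+2V_\ell\int_0^1F(\tau)\,d\tau .
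\end{equation}

\subsection{Positivity and shape preservation}

Let $\D F(\tau):=\tau F''(\tau)$, and let $\C_r$ be the cone of polynomials $F$ such that
\[
F(0)=0\quad\mbox{and}\quad\D^sF\ge0\ \mbox{ on }[0,1],\quad0\le s\le r.
\]
For $F$ as above and a power series $G(z)=\sum_kc_kz^k$, put
\[
[F,G]:=\sum_{k\ge1}k!\,(k-1)!\,b_kc_k,\qquad\mbox{and let}\qquad \Lambda_m(z):=\sum_{j\ge0}\frac{z^j}{j!\,(j+m)!}.
\]
Since $\D\tau^k=k(k-1)\tau^{k-1}$, we have $[F,zG]=[\D F,G]$ whenever $G(0)=0$. Also, $[F,z\Lambda_1(az)]=F(a)/a$. Hence
\begin{equation}\label{e:eval}
[F,z^s\Lambda_1(az)]=\frac{(\D^{s-1}F)(a)}{a},\quad s\in\N,
\end{equation}
where the right-hand side is a polynomial in $a$.

\begin{lemma}\label{l:pos}
Let $F\in\C_r$, $1\le s\le r+1$, $m_1,\dots,m_p\in\N$, and let $a_1,\dots,a_p\ge0$ satisfy $\sum_i\sqrt{a_i}\le1$. Then
\[
\Big[F,z^s\prod_{i=1}^p\Lambda_{m_i}(a_iz)\Big]\ge0.
\]
\end{lemma}

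\begin{proof}
By Lemma~\ref{l:prod}, the product equals $\int_0^1\Lambda_1(az)\,d\rho(a)$ for a finite nonnegative measure $\rho$. Now apply \eqref{e:eval}.
\end{proof}

\begin{theorem}\label{t:crit}
The operator $L_F$ is positive on $C(S_d)$ if and only if $F\in\C_d$.
\end{theorem}

\begin{proof}
We group the indices $\kappa$ by their support $J$ and write $\kappa_i=\beta_i+1$, $i\in J$. The product of $p_\kappa(x)$ and the density of $\mu_\kappa$ is
\[
k!\,(k-1)!\;x_J\prod_{i\in J}\frac{(x_it_i)^{\beta_i}}{\beta_i!\,(\beta_i+1)!},\qquad k=|\beta|+|J|.
\]
Therefore
\begin{equation}\label{e:kernel}
L_F(f,x)=\sum_{J\ne\emptyset}x_J\int_{S_J}f(t)\Big[F,z^{|J|}\prod_{i\in J}\Lambda_1(x_it_iz)\Big]\,dt_J .
\end{equation}
We have $|J|\le d+1$ and, by the Cauchy--Schwarz inequality, $\sum_i\sqrt{x_it_i}\le1$. So, if $F\in\C_d$, all the brackets are nonnegative by Lemma~\ref{l:pos}.

Conversely, let $L_F$ be positive and let $x$ be an interior point of $S$. The measures $dt_J$ are mutually singular and the brackets in \eqref{e:kernel} are continuous in $t$, so each bracket is nonnegative on all of $S_J$. Take $J=\{0,\dots,s\}$, $s\le d$, and $t=e_0$. By \eqref{e:eval}, $(\D^sF)(x_0)\ge0$, and $x_0\in(0,1)$ is arbitrary.
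\end{proof}

\begin{lemma}\label{l:shape}
If $F\in\C_{d+q}$, then $L_F$ preserves $\nu$-monotonicity in each direction $e_i-e_j$ for all $0\le\nu\le q$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:crit} and symmetry, we may assume that $\nu\ge1$ and that the direction is $e_0-e_1$. Put $\partial:=\partial_0-\partial_1$. For any coefficients $c_\kappa$,
\begin{equation}\label{e:bder}
\partial^\nu\sum_{|\kappa|=k}c_\kappa p_\kappa(x)=k!\sum_{|\beta|=k-\nu}\frac{x^\beta}{\beta!}\sum_{l=0}^\nu(-1)^l\binom\nu l c_{\beta+(\nu-l)e_0+le_1}.
\end{equation}
This shows that the Bernstein polynomials of a $\nu$-monotone function are $\nu$-monotone. They converge uniformly, so it suffices to consider a polynomial $f$ with $\partial^\nu f\ge0$ on $S$.

By \eqref{e:bder} and \eqref{e:diff},
\[
\partial^\nu U_k(f,x)=\frac{k!}{(k)_\nu}\sum_{|\beta|=k-\nu}\frac{x^\beta}{\beta!}\,\mu_{\beta+\nu e_0+\nu e_1}(\partial^\nu f).
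\]
Group the indices $\beta$ by $I:=\{i\ge2:\beta_i>0\}$, and put $J:=I\cup\{0,1\}$. Since $(k+\nu-1)!/(k)_\nu=(k-1)!$, we obtain, as in \eqref{e:kernel},
\[
\partial^\nu L_F(f,x)=\sum_{I\subset\{2,\dots,d\}}x_I\int_{S_J}\partial^\nu f(t)\,(t_0t_1)^{\nu-1}\,[F,G_I]\,dt_J,
\]
where
\[
G_I(z):=z^{\nu+|I|}\Lambda_{\nu-1}(x_0t_0z)\,\Lambda_{\nu-1}(x_1t_1z)\prod_{i\in I}\Lambda_1(x_it_iz).
\]
If $\nu\ge2$, then $[F,G_I]\ge0$ by Lemma~\ref{l:pos}, because $\nu+|I|\le q+d-1$. If $\nu=1$, we use the identity $\Lambda_0(z)=\Lambda_1(z)+z\Lambda_2(z)$ twice. It expresses $G_I$ as a nonnegative combination of four series of the form in Lemma~\ref{l:pos}, with $s\le|I|+3\le d+q+1$. So again $[F,G_I]\ge0$.
\end{proof}

\begin{lemma}\label{l:unif}
If $F\in\C_d$, $F(1)=1$ and $\alpha:=2\int_0^1F$, then
\[
\|L_Fg-g\|\le\alpha\|\A g\|,\quad g\in C^2(S).
\]
\end{lemma}

\begin{proof}
First, $\C_d$ is invariant under multiplication by $\tau$. Indeed, let $1\le s\le d$ and $G:=\D^{s-1}F$. One checks on monomials that
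\[
\D^s(\tau F)=\tau\D G+2s\,\tau G'+s(s-1)G.
\]
Here $G\ge0$, $G''\ge0$ and $G(0)=0$. So $G'\ge0$, and all three terms are nonnegative.

For $m\in\N_0$, define $H_m$ by $H_m''=\tau^{m-1}F$ and $H_m(0)=H_m'(0)=0$. Then $H_m\ge0$ and $\D H_m=\tau^mF\in\C_d$, so $H_m\in\C_d$. Thus $L_{H_m}$ is positive, and its norm is
\[
H_m(1)=\int_0^1(1-\tau)\tau^{m-1}F(\tau)\,d\tau.
\]
Identity \eqref{e:moran} says that $L_H\A g=L_{(1-\tau)\D H}\,g$ for every generating polynomial $H$. Hence
\[
L_{\tau^mF}\,g-L_{\tau^{m+1}F}\,g=L_{H_m}\A g.
\]
As $m\to\infty$, $L_{\tau^mF}\,g=\sum_kb_kU_{k+m}g\to g$. Summing over $m$, we get
\[
\|L_Fg-g\|\le\|\A g\|\int_0^1\frac{F(\tau)}\tau\,d\tau.
\]
Since $F$ is convex and $F(0)=0$, the function $F(\tau)/\tau$ is nondecreasing. By Chebyshev's integral inequality, $\int_0^1F\ge\frac12\int_0^1F(\tau)\tau^{-1}d\tau$, which completes the proof.
\end{proof}

\subsection{Choice of the generating polynomial}

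As in \cite{g,cggkz,klps}, we obtain the generating polynomial by repeatedly integrating a nonnegative polynomial concentrated near $1$. Here the dependence on the number of integrations has to be sharp. We use the classical fact \cite[Theorem 8.1.2]{sz} that, for fixed $a,b>-1$, the largest zero $\cos\theta_m$ of the Jacobi polynomial $P_m^{(a,b)}$ satisfies
\begin{equation}\label{e:mh}
m\theta_m\to\jj_a,\quad m\to\infty.
\end{equation}

\begin{lemma}\label{l:gen}
For all $r,n\in\N$ there is $F_n\in\C_r$ of degree $\le n$ such that $F_n(1)=1$ and
\[
2\int_0^1F_n\le\frac{48r}{n^2}.
\]
Moreover, for fixed $r$, we have $\limsup_{n\to\infty}2n^2\int_0^1F_n\le\jj_{2r-1}^2/r$.
\end{lemma}

\begin{proof}
If $n<2r$, take $F_n(\tau)=\tau^n$. Let $n\ge2r$ and $m:=\lfloor n/2\rfloor-r+1$. Let $P$ be the orthogonal polynomial of degree $m$ for the weight $(1-\tau)^{2r-1}$ on $[0,1]$, and let $1-\eta$ be its largest zero. Put
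\[
R(\tau):=\frac{P(\tau)}{\tau-1+\eta}\quad\mbox{and}\quad Q(\tau):=\tau^{r-1}R(\tau)^2 .
\]
Let $F$ be the polynomial divisible by $\tau^{r+1}$ for which $\D^rF=\tau Q$. Its degree is $2(m+r-1)\le n$. For $s<r$, the polynomial $\D^sF$ has a double zero at $0$, and its second derivative is $\tau^{-1}\D^{s+1}F$. Downward induction on $s$ shows that $F\in\C_r$. We take $F_n:=F/F(1)$ and put $\alpha:=2\int_0^1F_n$.

A monomial $\tau^j$ in $Q$ contributes $\frac{j!\,(j+1)!}{(j+r)!\,(j+r+1)!}\tau^{j+r+1}$ to $F$. Therefore, by the beta integral,
\begin{align*}
(r-1)!^2\,F(1)&=\int_0^1\!\!\int_0^1Q(uv)\,v\,(1-u)^{r-1}(1-v)^{r-1}\,du\,dv,\\
r\,(r-1)!^2\int_0^1F&=\int_0^1\!\!\int_0^1Q(uv)\,v\,(1-u)^{r-1}(1-v)^{r}\,du\,dv.
\end{align*}
Substitute $\tau=uv$ and $v=1-(1-\tau)y$, so that $1-u=(1-\tau)(1-y)/v$. This gives
\begin{equation}\label{e:alpha}
\alpha=\frac2r\cdot\frac{\iint(1-\tau)\,y\,h(\tau,y)\,d\sigma(\tau)\,d\rho(y)}{\iint h(\tau,y)\,d\sigma(\tau)\,d\rho(y)},
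\qquad h(\tau,y):=\Big(\frac\tau{1-y+\tau y}\Big)^{r-1},
\end{equation}
where $\sigma$ and $\rho$ are the probability measures on $[0,1]$ with densities proportional to $R(\tau)^2(1-\tau)^{2r-1}$ and $(y(1-y))^{r-1}$, respectively.

Since $P$ is orthogonal to $R$, we have $\int(1-\tau)\,d\sigma=\eta$. The function $h$ is nondecreasing in $\tau$, so Chebyshev's inequality gives $\int(1-\tau)h\,d\sigma\le\eta\int h\,d\sigma$ for each $y$. Hence $\alpha\le2\eta/r$.

To estimate $\eta$, recall that $P(1-w)$ is a multiple of ${}_2F_1(-m,m+2r;2r;w)$, and that $\eta$ is the least of its positive zeros $w_1,\dots,w_m$. With $\lambda:=m(m+2r)$, the coefficients of $w$ and $w^2$ give
\[
\sum_iw_i^{-1}=\frac\lambda{2r},\qquad\sum_{i\ne j}w_i^{-1}w_j^{-1}=\frac{\lambda(\lambda-2r-1)}{2r(2r+1)}.
\]
Consequently,
\[
\frac1\eta\ge\frac{\sum_iw_i^{-2}}{\sum_iw_i^{-1}}=\frac{\lambda}{2r(2r+1)}+1\ge\frac{(m+r)^2}{6r^2}\ge\frac{n^2}{24r^2},
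\]
and so $\alpha\le48r/n^2$.

Finally, fix $r$. By \eqref{e:mh}, $n^2\eta\to\jj_{2r-1}^2$. Since $\int y\,d\rho=1/2$ and
\[
1\ge h\ge\tau^{r-1}\ge1-(r-1)(1-\tau),
\]
formula \eqref{e:alpha} yields $\alpha\le\eta/\big(r(1-(r-1)\eta)\big)$ for large $n$. This proves the last assertion.
\end{proof}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:body}}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $M_n:=L_{F_n}$, where $F_n$ is the polynomial of Lemma~\ref{l:gen} with $r=d+q$. By Theorem~\ref{t:crit} and \eqref{e:LF}, $M_n\in\LL_n(S)$ and \eqref{e:mom} holds. Shape preservation is Lemma~\ref{l:shape}.

Estimate \eqref{e:dg} follows from \eqref{e:trace} and Lemma~\ref{l:js} with $h=n^{-1}\sqrt{1-|x|^2}$; at a vertex, let $h\to0$. Lemma~\ref{l:unif} gives $\|f-M_nf\|\le2\|f-g\|+\alpha\|\A g\|$ for all $g\in C^2(S)$, which implies \eqref{e:unif}.
\end{proof}

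\begin{remark}
The operator $M_nB_{n^2}\in\LL_n(S)$ uses only the values $f(\kappa/n^2)$. It has the same shape preserving properties, and $\alpha(M_nB_{n^2})\le\alpha(M_n)+n^{-2}$. So \eqref{e:dg} can also be achieved by discretely defined operators.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c:body}]
(i)$\Rightarrow$(ii). Let $L\in\LL_n(\Omega)$. The functional $L(\cdot,x)$ is a probability measure with barycenter $x$, so $L(f,x)=f(x)$ at every extreme point $x$. Hence there are at most $\dim\Pi_n$ extreme points, and $\Omega$ is a polytope.

Triangulate $\Omega$ without new vertices, and let $w_v$ be the piecewise affine hat function of the vertex $v$. The polynomials $p_v:=Lw_v$ satisfy
\[
p_v\ge0,\qquad\sum_vp_v=1,\qquad\sum_vp_v(x)\,v=x\quad\mbox{on }\Omega.
\]
By \cite[Theorem 1.2]{bw}, a polytope carries such polynomials if and only if it is affinely equivalent to a product of simplices.

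(ii)$\Rightarrow$(iii). On a product of $p$ standard simplices, let $L_n$, $n\ge p$, be the tensor product of the operators $M_{\lfloor n/p\rfloor}$ with $q=0$. On each factor, $1-|x|^2\le2\min_i|x-e_i|$. So \eqref{e:mom} and \eqref{e:trace} give
\[
L_n(|\cdot-x|^2,x)\le c\,\delta(x)n^{-2}.
\]
An affine change of variables only alters $c$, and Lemma~\ref{l:js} applies.

The implication (iii)$\Rightarrow$(i) is trivial.
\end{proof}

\section{Lower bounds and the sharp constant on an interval}\label{s:lower}

\subsection{Proof of Theorem \ref{t:order}}

Lower bounds for positive operators in terms of their rank go back to Videnskii \cite{v}. The following version keeps track of the dimension and does not require preservation of affine functions.

\begin{lemma}\label{l:rank}
Let $L:C(S_d)\to\Pi_n$ be a positive linear operator with $L1=1$, and let $\alpha>0$ be such that $L(|\cdot-x|^2,x)\le\alpha$ on $S_d$. Then
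\[
\alpha\ge\frac d{2\pi e\,(n+(d+1)/2)^2}.
\]
\end{lemma}

\begin{proof}
We integrate with respect to $d$-dimensional volume, so that $S$ has volume $\sqrt{d+1}/d!\ge1/d!$. Let
\[
g(y):=\Big(\frac d{2\pi\alpha}\Big)^{d/2}\exp\Big(-\frac{d|y|^2}{2\alpha}\Big),\qquad Gf(t):=\int_Sg(t-y)f(y)\,dy.
\]
Both $L$ and $G$ are contractions of $C(S)$. Hence the eigenvalues of $LG$ on $\Pi_n$ have modulus at most $1$, and its trace is at most $\binom{n+d}d$.

The kernel of $LG$ is $L(g(\cdot-y),x)$. It can be written as $\sum_jP_j(x)c_j(y)$ with a basis $\{P_j\}$ of $\Pi_n$, so the trace equals $\int_SL(g(\cdot-x),x)\,dx$. By Jensen's inequality, the integrand is at least $(d/(2\pi e\alpha))^{d/2}$. Thus
\[
\Big(\frac d{2\pi e\alpha}\Big)^{d/2}\le(n+1)\cdots(n+d)\le\Big(n+\frac{d+1}2\Big)^d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
The upper bound follows from \eqref{e:mom} with $q=0$ and from $\alpha(B_n)=1/n$. If $d\le n$, then Lemma~\ref{l:rank} and \eqref{e:trace} give
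\[
\alpha_{n,d}\ge\frac d{8\pi en^2}\ge\frac d{69n^2}.
\]
For $d>n$, it suffices to show that $\alpha_{n,d}\ge\alpha_{n,d-1}$. Identify $S_{d-1}$ with the face $x_d=0$ of $S_d$, and let $T(x):=(x_0,\dots,x_{d-2},x_{d-1}+x_d)$. If $L\in\LL_n(S_d)$, then the operator $L'f:=L(f\circ T)|_{S_{d-1}}$ belongs to $\LL_n(S_{d-1})$, and $\alpha(L')\le\alpha(L)$.
\end{proof}

\begin{remark}
For $f(x)=|x|^2$, we have $\|\A f\|\le2$ and $L(f,x)-f(x)=L(|\cdot-x|^2,x)$ for every $L\in\LL_n(S)$. So Lemma~\ref{l:rank} also shows that, for $n\ge d$, the quantity $d/n^2$ in \eqref{e:unif} (with $q=0$) is best possible up to an absolute factor.
\end{remark}

\subsection{An asymptotic lower bound}

We transfer the problem to a sphere, where the extremal problem for the second moment is classical (compare \cite{ns}, and \cite{yu} for the Euclidean analogue).

\begin{lemma}\label{l:sphere}
For every $d\in\N$, we have $\liminf_{n\to\infty}n^2\alpha_{n,d}\ge4\,\jj_{d/2-1}^2/d$.
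\end{lemma}

\begin{proof}
Let $\Sigma$ be the unit sphere of $\R^{d+1}$, and let $z_m$ be the largest zero of $P_m^{(d/2-1,d/2-1)}$. If $v\in\Sigma$, and $p$ is a polynomial of degree $\le2m-2$ that is nonnegative on $\Sigma$, then
\begin{equation}\label{e:gauss}
\int_\Sigma|u-v|^2p(u)\,du\ge2(1-z_m)\int_\Sigma p(u)\,du.
\end{equation}
Indeed, averaging over the isometries that fix $v$ turns $p$ into a nonnegative polynomial in $s=\langle u,v\rangle$. Since $|u-v|^2=2(1-s)$, it remains to apply the $m$-point Gauss quadrature for the weight $(1-s^2)^{d/2-1}$.

Let $L\in\LL_n(S)$. The measures $L(\cdot,x)$ are combinations, with polynomial coefficients, of those at the points of a unisolvent set for $\Pi_n$. By the Radon--Nikodym theorem,
\[
L(f,x)=\int_Sf(t)\,W(x,t)\,d\lambda(t)
\]
for a finite measure $\lambda\ge0$ and a kernel with $W(\cdot,t)\in\Pi_n$. Considering a countable dense set of points $x$, we see that $W(\cdot,t)\ge0$ on $S$ for $\lambda$-almost every $t$.

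Let $b$ be the barycenter of $S$. Fix $0<\varepsilon<1/(d+1)$, and let $T$ be the nearest point projection onto the convex set $B:=\{x\in S:|x-b|\le\varepsilon\}$. Taking square roots coordinatewise, put
\[
v(t):=\sqrt{Tt}\in\Sigma,\qquad x(u):=(u_0^2,\dots,u_d^2),\qquad O:=\{\sqrt x:x\in B\}.
\]
All coordinates of the points of $B$ are at least $1/(d+1)-\varepsilon$, and $T$ is $1$-Lipschitz. Hence
\begin{equation}\label{e:lip}
|u-v(t)|^2\le\frac{|x(u)-t|^2}{4(1/(d+1)-\varepsilon)},\quad u\in O,\ t\in S.
\end{equation}

Let $N:=\lceil\sqrt n\rceil$, and let $w(u)$ be the multiple of $(1+\langle u,\sqrt b\rangle)^{2N}$ with $\int_\Sigma w=1$. Since $O$ is a neighborhood of $\sqrt b$ in $\Sigma$, the integral of $w$ over $\Sigma\setminus O$ decays exponentially in $N$, and so it is $o(n^{-2})$.

Apply \eqref{e:gauss} with $p(u)=W(x(u),t)w(u)$, $v=v(t)$ and $m=n+N+1$, and integrate against $d\lambda(t)$. Using \eqref{e:lip}, \eqref{e:trace} and $1-|x|^2\le d/(d+1)$, we get
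\[
2(1-z_m)\le\frac{d\,\alpha(L)}{4(1-(d+1)\varepsilon)}+4\int_{\Sigma\setminus O}w.
\]
By \eqref{e:mh}, $2n^2(1-z_m)\to\jj_{d/2-1}^2$. Take the infimum over $L$, then let $n\to\infty$ and $\varepsilon\to0$.
\end{proof}

\subsection{An asymptotically optimal operator on an interval}

Here we identify $S_1$ with $[-1,1]$. The sine weights below are those of the Fej\'er--Korovkin kernel. Put $N:=n+2$, $\gamma:=\pi/N$, and, for $1\le j\le n+1$,
\[
t_j:=\frac{\cos j\gamma}{\cos\gamma},\qquad h_j(\cos\theta):=\frac4{N^2}\Big|\sum_{k=1}^{n+1}\sin(k\gamma)\sin(jk\gamma)\,e^{ik\theta}\Big|^2 .
\]
Then $t_j\in[-1,1]$. The expression defining $h_j$ is an even trigonometric polynomial of degree $\le n$, so $h_j\in\Pi_n$.

\begin{lemma}\label{l:int}
The operator $Lf:=\sum_{j=1}^{n+1}f(t_j)h_j$ belongs to $\LL_n([-1,1])$, and
\[
L((\cdot-x)^2,x)=\frac n{n+2}\tan^2\Big(\frac\pi{n+2}\Big)\,(1-x^2).
\]
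\end{lemma}

\begin{proof}
Let $A$ be the symmetric matrix of order $n+1$ with $A_{k,k\pm1}=1/(2\cos\gamma)$ and all other entries zero. Its eigenvalues are the $t_j$, with orthonormal eigenvectors $\phi_j(k)=\sqrt{2/N}\sin(jk\gamma)$.

For $x=\cos\theta$, consider the unit vector $\Phi(k):=\phi_1(k)e^{ik\theta}$. Then $h_j(x)=|\langle\Phi,\phi_j\rangle|^2$, so
\[
L(f,x)=\langle f(A)\Phi,\Phi\rangle .
\]
In particular, $L$ is positive and $L1=1$. The addition formula for the sine gives, for all $1\le k\le n+1$,
\[
\big((A-x)\Phi\big)(k)=i\sqrt{2/N}\,\tan\gamma\,\sin\theta\,\cos(k\gamma)\,e^{ik\theta}.
\]
Since $\sum_k\sin(k\gamma)\cos(k\gamma)=0$, we obtain $L(\cdot-x,x)=\langle(A-x)\Phi,\Phi\rangle=0$. Since $\sum_k\cos^2(k\gamma)=n/2$, we obtain
\[
L((\cdot-x)^2,x)=|(A-x)\Phi|^2=\frac nN\tan^2\gamma\,\sin^2\theta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:const}]
The lower bound in \eqref{e:const} is Lemma~\ref{l:sphere}. The upper bound follows from Theorem~\ref{t:crit}, \eqref{e:LF} and Lemma~\ref{l:gen} with $r=d$. For $d=1$, combine Lemma~\ref{l:int} with the lower bound and $\jj_{-1/2}=\pi/2$.
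\end{proof}

\begin{remark}\label{r:gav}
Gavrea's operators, including those used in \cite{cggkz,klps}, are of the form $L_F$ with $d=1$. If $L_F\in\LL_n(S_1)$, with $\deg F\le n$, then $F'(0)\ge0$ and $F''\ge0$ by Theorem~\ref{t:crit}, and
\[
1=F'(0)+\int_0^1(1-\tau)F''\,d\tau,\qquad\alpha(L_F)=F'(0)+\int_0^1(1-\tau)^2F''\,d\tau.
\]
The Gauss quadrature with $\lceil n/2\rceil$ nodes for the weight $1-\tau$, together with \eqref{e:mh}, now gives $\alpha(L_F)\ge(\jj_1^2-o(1))n^{-2}$.
\end{remark}

\section{Appendix: a product formula and identities for Dirichlet means}

The identities in this section are essentially known, and we prove them in the form used above. The first is the Sonine--Gegenbauer product formula for Bessel functions (see \cite[\S11.41]{wat}).

\begin{lemma}\label{l:prod}
If $m_1,\dots,m_p\in\N$, $a_1,\dots,a_p\ge0$ and $\sum_i\sqrt{a_i}\le1$, then there is a finite nonnegative measure $\rho$ on $[0,1]$ such that
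\[
\prod_{i=1}^p\Lambda_{m_i}(a_iz)=\int_0^1\Lambda_1(az)\,d\rho(a).
\]
\end{lemma}

\begin{proof}
For $m\ge2$, comparison of coefficients gives
\[
\Lambda_m(z)=\frac1{(m-2)!}\int_0^1\Lambda_1(vz)\,v(1-v)^{m-2}\,dv.
\]
So we may assume that all $m_i=1$. Let $\xi,\xi_1,\dots,\xi_p$ be independent and uniformly distributed on the unit sphere of $\R^4$. For $y\in\R^4$, we have $\E\langle y,\xi\rangle^{2j}=\frac{(2j)!}{4^jj!\,(j+1)!}|y|^{2j}$, and the odd moments vanish. Hence $\E\,e^{2\langle y,\xi\rangle}=\Lambda_1(|y|^2)$.

Put $Y:=\sum_i\sqrt{a_i}\,\xi_i$, so that $|Y|\le1$. For $z\ge0$, compute $\E\,e^{2\sqrt z\langle Y,\xi\rangle}$ by integrating first in the $\xi_i$, or first in $\xi$. This gives
\[
\prod_i\Lambda_1(a_iz)=\E\,\Lambda_1(|Y|^2z).
\]
Both sides are entire in $z$, and we take for $\rho$ the distribution of $|Y|^2$.
\end{proof}

\begin{lemma}
Let $f$ be a polynomial, $i\ne j$, $\nu\in\N$, $\beta\in\N_0^{d+1}$ and $k:=|\beta|+\nu$. Then
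\begin{equation}\label{e:diff}
\sum_{l=0}^\nu(-1)^l\binom\nu l\mu_{\beta+(\nu-l)e_i+le_j}(f)=\frac1{(k)_\nu}\,\mu_{\beta+\nu e_i+\nu e_j}\big((\partial_i-\partial_j)^\nu f\big).
\end{equation}
Also, for $g\in C^2(S)$, we have $U_1\A g=0$ and
\begin{equation}\label{e:moran}
U_k\A g=k(k-1)(U_{k-1}g-U_kg),\quad k\ge2.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{e:diff} for $\nu=1$ and $f=t^\gamma$ with $m:=|\gamma|\ge1$; the general case follows by linearity and iteration. Put $\pi(\kappa):=\prod_l(\kappa_l)_{\gamma_l}$ and $\kappa:=\beta+e_i+e_j$. Since $(a)_s-(a-1)_s=s\,(a)_{s-1}$, formula \eqref{e:dir} gives
\[
(k+1)_{m-1}\,\mu_\kappa(\partial_if)=\pi(\kappa)-\pi(\beta+e_j).
\]
Subtracting the same identity with $i$ and $j$ interchanged and dividing by $(k)_m=k\,(k+1)_{m-1}$, we obtain \eqref{e:diff}.

The identity $U_1\A g=0$ holds because $\A g$ vanishes at the vertices. In proving \eqref{e:moran}, we may assume by density that $g$ is a polynomial. By \eqref{e:dir},
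\begin{equation}\label{e:mult}
|\kappa|\,\mu_\kappa(t_ig)=\kappa_i\,\mu_{\kappa+e_i}(g).
\end{equation}
Applying \eqref{e:mult} twice and then \eqref{e:diff} with $\nu=2$, we get
\[
\mu_\kappa(\A g)=\sum_{i\ne j}\kappa_i\kappa_j\big(\mu_{\kappa+e_i-e_j}(g)-\mu_\kappa(g)\big).
\]
Now $\kappa_jp_\kappa=kx_jp_{\kappa-e_j}$ for $|\kappa|=k$, and $\sum_i\gamma_i\mu_{\gamma+e_i}=|\gamma|\mu_\gamma$ by \eqref{e:mult}. Therefore
\begin{align*}
\sum_{|\kappa|=k}p_\kappa\sum_{i\ne j}\kappa_i\kappa_j\,\mu_{\kappa+e_i-e_j}(g)
&=k\sum_{|\gamma|=k-1}p_\gamma\sum_i\gamma_i(1-x_i)\,\mu_{\gamma+e_i}(g)\\
&=k(k-1)U_{k-1}g-\sum_{|\kappa|=k}p_\kappa\,\mu_\kappa(g)\sum_i\kappa_i(\kappa_i-1).
\end{align*}
Since $\sum_i\kappa_i(\kappa_i-1)+\sum_{i\ne j}\kappa_i\kappa_j=k(k-1)$, identity \eqref{e:moran} follows.
\end{proof}

\end{document}
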